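\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathbb H^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightsquigarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp asymptotics of the uniqueness threshold for\\ hyperbolic Poisson-Voronoi percolation\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irlbeck and M\"uller recently proved that the uniqueness threshold $p_u(\lambda)$ of Poisson-Voronoi percolation on $\Hd$, $d\ge3$, is bounded away from zero as a function of the intensity $\lambda$. We find the best such bound asymptotically in the dimension:
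\[
\inf_{\lambda>0}p_u(\lambda)=(C_*+o(1))\,d^{-3/2}2^{-d},\qquad
C_*=e\sqrt{\tfrac8\pi\max_{0\le x\le\pi}x\sin x}=5.851\ldots
\]
The uniqueness threshold of the ideal Poisson-Voronoi tessellation has the same asymptotics. We also determine the order of $p_u(\lambda)$ uniformly in $\lambda$, and its exact asymptotics outside a single crossover window. In particular, $\sup_{\lambda>0}p_u(\lambda)=(e+o(1))\,d^{-1}2^{-d}$.
\end{abstract}

\section{Introduction and statement of results.}

Let $\mathcal Z$ be a Poisson point process of intensity $\lambda>0$ on the hyperbolic space $\Hd$. The \emph{Voronoi cell} of a nucleus $z\in\mathcal Z$ consists of the points that are at least as close to $z$ as to any other nucleus. Independently, each nucleus and its cell are coloured black with probability $p$, and white otherwise. The connected components of the union of the black cells are called \emph{clusters}, and $x\conn y$ means that $x$ and $y$ lie in the same cluster. This paper is about the \emph{uniqueness threshold}
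\[
p_u(\lambda):=\inf\{p:\P_{p,\lambda}(\text{there is exactly one unbounded cluster})>0\}.
\]

In the hyperbolic plane, $p_u(\lambda)\to1$ as $\lambda\searrow0$, by a theorem of Benjamini and Schramm~\cite{BS}. In many spaces of higher rank the limit is $0$ instead~\cite{GR,DGKRW}. Answering a question of Greb\'ik and Recke~\cite{GR}, Irlbeck and M\"uller~\cite{IM} showed that $\inf_{\lambda>0}p_u(\lambda)>0$ on $\Hd$ for every $d\ge3$. Their lower bound is not explicit. They also report an unpublished argument of D'Achille and Curien that gives $p_u(\lambda)\le1/2$.

We determine the infimum up to a factor $1+o(1)$. Put
\[
m_*:=\max_{0\le x\le\pi}x\sin x=1.8197\ldots,\qquad C_*:=e\sqrt{8m_*/\pi}=5.851\ldots
\]

\begin{theorem}\label{thm:main}
For Poisson-Voronoi percolation on $\Hd$ we have, as $d\to\infty$,
\[
\inf_{\lambda>0}p_u(\lambda)=(C_*+o(1))\,d^{-3/2}\,2^{-d}.
\]
\end{theorem}

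Together with~\cite{IM} for bounded $d$, this gives $p_u(\lambda)\ge c\,d^{-3/2}2^{-d}$ for all $d\ge3$ and all $\lambda>0$, with an absolute constant $c>0$.

Theorem~\ref{thm:main} follows from a description of the whole curve $\lambda\mapsto p_u(\lambda)$. Let $R=R(\lambda,d)$ be the radius of a ball of volume $1/\lambda$, and set
\[
q_1:=\frac{e}{d\,2^d\cosh R},\qquad q_2:=\frac{C_*}{d^{3/2}\,2^d},\qquad q:=\max(q_1,q_2).
\]

\begin{theorem}\label{thm:curve}
There is an absolute constant $C$ such that, for every sequence $\lambda=\lambda(d)>0$, the following hold as $d\to\infty$.
\begin{enumerate}
\item[\rm(i)] $(1-o(1))\,q\le p_u(\lambda)\le(C+o(1))\,q$.
\item[\rm(ii)] If $\cosh R/\sqrt d$ tends to $0$ or to $\infty$, then $p_u(\lambda)=(1+o(1))\,q$.
\end{enumerate}
\end{theorem}

In particular $\sup_\lambda p_u(\lambda)=(e+o(1))d^{-1}2^{-d}$. So in high dimensions, lowering the intensity reduces the threshold by a factor of order $\sqrt d$, and by no more. In the window where $\cosh R$ has order $\sqrt d$ we obtain only the order of magnitude, and the leading constant there is left open. This does not affect the infimum or the supremum.

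As $\lambda\searrow0$ the tessellation converges to the \emph{ideal Poisson-Voronoi tessellation} (IPVT) of D'Achille et al.~\cite{DCELU}. It is shown in~\cite{IM} that its uniqueness threshold is positive for $d\ge3$. Our estimates are uniform enough to pass to this limit.

\begin{corollary}\label{cor:ipvt}
As $d\to\infty$ we have $p_u(\mathrm{IPVT})=(C_*+o(1))\,d^{-3/2}2^{-d}$.
\end{corollary}

\medskip\noindent{\bf Related work.}
Penrose~\cite{Penrose} showed that Boolean percolation on $\R^d$ has a branching process threshold as $d\to\infty$. For Voronoi percolation on $\R^d$, Balister, Bollob\'as and Quas~\cite{BBQ} proved
\[
2^{-d}/(9d\ln d)\le p_c(\R^d)\le C2^{-d}\sqrt d\ln d
\]
for large $d$. See~\cite{IKM} for the shape of the cells in high dimensions. To our knowledge, the asymptotic formula $p_c(\R^d)\sim e\,d^{-1}2^{-d}$ has been announced by Conijn, Irlbeck, Kabluchko and M\"uller. We do not use it. It agrees with Theorem~\ref{thm:curve}, because B\"uhler et al.~\cite{BDRS} proved that $p_u(\lambda)\to p_c(\R^d)$ as $\lambda\to\infty$.

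Our lower bound keeps the outline of~\cite{IM}. We localise the edge events, reduce paths, and count shortcut-free paths that climb in the halfspace model. Cutting such paths at their records and at their highest vertex goes back to Gracar, L\"uchtrath and M\"orters~\cite{GLM}. To get the right constant, each of these steps has to be carried out with a loss of only $1+o(1)$ per edge, and this needs different arguments. The bound by $q_1$ is an $L^2$ bound of the kind used by Dickson~\cite{Dickson}. We apply Gordon's inequality as is done for the spherical perceptron~\cite{Stojnic}. The upper bound uses the second moment method for oriented paths~\cite{CD} and the argument of Burton and Keane~\cite{BK}.

\subsection{The structure of the paper.}

Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:setup} fixes coordinates. Sections~\ref{sec:edge}--\ref{sec:chains} contain three independent ingredients. They concern edges, overlapping balls, and the volumes that produce $C_*$. The lower bound occupies Sections~\ref{sec:indep} and~\ref{sec:red}, and the upper bound Section~\ref{sec:slab}. The theorems are deduced in Section~\ref{sec:wrap} and the corollary in Section~\ref{sec:ipvt}. Two routine proofs are in the appendix.

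\subsection{Informal sketch of the proofs.}

In high dimensions, adjacency of cells is almost deterministic. Two nuclei are very likely to be neighbours if the smallest ball through them contains fewer than $d/e$ nuclei on average, and very unlikely otherwise. So the model resembles a random geometric graph. We show that it has a unique unbounded cluster essentially when it percolates between two horizontal hyperplanes of the halfspace model.

The horizontal steps of a typical path are nearly orthogonal. Hence, whether the path has a shortcut depends almost only on the heights $y_0,y_1,\dots$ of its vertices. At low intensity the condition for having no shortcut becomes
\begin{equation}\label{eq:informal}
y_iy_{i+1}+\dots+y_{j-1}y_j\ge y_iy_j\qquad\text{for all }i<j.
\end{equation}
The threshold is governed by the exponential growth rate of the volume of such height sequences. Condition~\eqref{eq:informal} says that a chain of tangent horodiscs in the hyperbolic \emph{plane} does not overlap itself. This hidden symmetry leads to an equation of Wiener--Hopf type, from which the growth rate $\pi/\sqrt{m_*}$ can be read off.

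The remaining work is to control dependencies. For the lower bound, we show that the balls which certify the long edges of a reduced path are almost disjoint. For the upper bound, we build a random shortcut-free path of nearly full entropy and apply the second moment method.

\section{Notation and preliminaries.}\label{sec:prelim}

Throughout, $n:=d-1$, and $d$ is assumed large. The symbols $c,C$ denote positive constants that may change from line to line. They may depend on fixed parameters such as $\eps$, but not on $d$, $\lambda$ or the length of a path. Likewise, $o(1)$ refers to $d\to\infty$ and is uniform in everything except the fixed parameters. We write $a_\pm=\max(\pm a,0)$, coordinatewise for vectors.

\subsection{Some high-dimensional Euclidean geometry.}

The volume $\kappa_d$ of the Euclidean unit ball satisfies $\kappa_n/\kappa_d=(1+o(1))\sqrt{d/2\pi}$. If $u$ is uniform on $S^{d-1}$, then
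\begin{equation}\label{eq:cap}
\P(u_1\ge a)\le(1-a^2)^{n/2}\qquad(0\le a\le1).
\end{equation}
We need the following case of the bound of Kabatiansky and Levenshtein~\cite{KL}; see also~\cite[Chapter~1]{CS}.

\begin{theorem}\label{thm:KL}
Fix $0<\delta\le1$. For large $d$, a subset of $S^{d-1}$ with pairwise Euclidean distances at least $\delta$ has at most $\delta^{-d}2^{0.41d}$ elements.
\end{theorem}

We also use Gordon's inequality~\cite{Gordon}, in the form given in~\cite{TOH}.

\begin{theorem}\label{thm:gordon}
Let $K_1\subset\R^a$ and $K_2\subset\R^b$ be compact, and let $\psi$ be continuous on $K_1\times K_2$. Let $G\in\R^{b\times a}$, $g\in\R^b$ and $h\in\R^a$ have independent standard normal entries. Then
\[
\P\Big(\min_{x\in K_1}\max_{y\in K_2}\big[\ip y{Gx}+\psi(x,y)\big]\le0\Big)
\le2\,\P\Big(\min_{x\in K_1}\max_{y\in K_2}\big[|x|\ip gy+|y|\ip hx+\psi(x,y)\big]\le0\Big).
\]
\end{theorem}

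\subsection{Hyperbolic $d$-space.}

We work in the halfspace model $\R^n\times(0,\infty)$, with origin $o=(0,1)$ and volume $\mu(\mathrm dz)=z_d^{-d}\dd z$; see~\cite{Ratcliffe} for background. We call $z_d$ the \emph{height} of $z$. Dilations and horizontal translations are isometries, and
\begin{equation}\label{eq:dist}
\sinh^2\big(\tfrac12\dist(z,z')\big)=\frac{|z-z'|^2}{4z_dz'_d}.
\end{equation}
The hyperbolic ball $B((x,y),\rho)$ is the Euclidean ball with centre $(x,y\cosh\rho)$ and radius $y\sinh\rho$. If $\dist(z,z')=2\rho$ and $m$ is the midpoint of $zz'$, then for every point $a$
\begin{equation}\label{eq:median}
\cosh\dist(a,z)+\cosh\dist(a,z')=2\cosh\rho\,\cosh\dist(a,m).
\end{equation}
Sending $a$ upwards to infinity gives $1/z_d+1/z_d'=2\cosh\rho/m_d$.

A ball of radius $\rho$ has volume $v(\rho)=d\kappa_d\int_0^\rho\sinh^n$. The derivative of $\sinh^n\rho\tanh\rho$ lies between $n\sinh^n\rho$ and $d\sinh^n\rho$. Hence
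\begin{equation}\label{eq:vol}
1\le\frac{v(\rho)}{\kappa_d\sinh^n\rho\,\tanh\rho}\le\frac dn,\qquad n\coth\rho\le(\ln v)'(\rho)\le d\coth\rho .
\end{equation}
It follows that
\begin{equation}\label{eq:ratio}
\Big(\frac{\sinh\rho'}{\sinh\rho}\Big)^n\le\frac{v(\rho')}{v(\rho)}\le\Big(\frac{\sinh\rho'}{\sinh\rho}\Big)^d\qquad(\rho'\ge\rho).
\end{equation}
We will also use that $\sinh(\rho+a\tanh\rho)\le e^a\sinh\rho$ for $a\ge0$.

\subsection{Hyperbolic Poisson point processes.}

The black and the white nuclei form independent Poisson processes of intensities $p\lambda$ and $\lambda_w:=(1-p)\lambda$. We use the multivariate Mecke formula and the Harris--FKG inequality~\cite[Theorems~4.4 and~20.4]{LP}. The latter shows that events which increase with the black nuclei and decrease with the white nuclei are positively correlated. We write $\P^o$ for the law with an extra black nucleus at $o$.

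The next observation is taken from the proof of the conditional edge bound in~\cite{IM}. Let $E,E'$ be decreasing events of the white process, determined by regions $U,U'$ of finite volume. Then
\begin{equation}\label{eq:decouple}
\P(E\cap E')\le\P(E)\,\P(E')\exp\big(\lambda_w\mu(U\cap U')\big).
\end{equation}
Indeed, given the white nuclei in $U$, the probability of $E'$ is at most its probability given that $U\cap U'$ contains none.

Finally, we use the following characterisation of the uniqueness threshold.

\begin{theorem}[Greb\'ik and Recke~{\cite[Theorem 6.1]{GR}}]\label{thm:LRO}
For all $d\ge2$ and $\lambda>0$,
\[
p_u(\lambda)=\inf\Big\{p:\inf_{x,y\in\Hd}\P_{p,\lambda}(x\conn y)>0\Big\}.
\]
\end{theorem}

\section{Proofs.}

\subsection{Setup.}\label{sec:setup}

Fix $0<\eps<1/4$. We always have $p=O(2^{-d})$. Put
\[
V(z,z'):=\lambda_w\,v\big(\tfrac12\dist(z,z')\big).
\]
We take $V_*:=(1+\eps)d/e$ when proving lower bounds on $p_u$, and $V_*:=(1-\eps)d/e$ when proving upper bounds. Define $r,\sigma$ and $D$ by
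\[
\lambda_wv(r)=V_*,\qquad\sigma:=\sinh r,\qquad D(z,z'):=\sigma^{-2}\sinh^2\big(\tfrac12\dist(z,z')\big).
\]
Thus $D\le1$ if and only if $V\le V_*$. By~\eqref{eq:ratio}, $\sigma=(1+o(1))\sinh R$.

When dealing with paths we write points as $z=(2\sigma x,y)$, with $y=e^t$. Writing $s=t'-t$, formula~\eqref{eq:dist} becomes
\begin{equation}\label{eq:D}
D(z,z')=\frac{|x-x'|^2+(y-y')^2/4\sigma^2}{yy'}=\frac{|x-x'|^2}{yy'}+\frac{\sinh^2(s/2)}{\sigma^2}.
\end{equation}
So, given $z$ and $t'$, the condition $D(z,z')\le1$ confines $x'$ to a ball around $x$ of volume $\kappa_n(yy')^{n/2}\chi(s)$, where
\[
\chi(s):=\big(1-\sigma^{-2}\sinh^2(s/2)\big)_+^{n/2}\le e^{-ns^2/8\sigma^2}.
\]
The black nuclei have intensity measure
\[
\nu(\mathrm dz)=(A/\kappa_n)\,e^{-nt}\dd x\dd t,\qquad A:=p\lambda\kappa_n(2\sigma)^n .
\]
Set $A_1:=2\sigma\sqrt{2\pi/n}\,A$, so that $A\int\chi\le A_1$. Also set
\[
\zeta_*:=\sqrt{m_*}/\pi,\qquad\text{so that}\qquad\zeta_*^2=\max_{0<a<1}\frac{a\sin\pi a}{\pi}.
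\]
By~\eqref{eq:vol}, $A=(1+o(1))\,pV_*2^n\sqrt{d/2\pi}\coth r$. Since $C_*=2e\sqrt{2\pi}\,\zeta_*$, this gives
\begin{equation}\label{eq:A}
A_1=(1\pm\eps+o(1))\frac p{q_1},\qquad A=(1\pm\eps+o(1))\frac{\zeta_*\,p}{q_2\tanh R},
\end{equation}
with the same sign as in $V_*$.

\subsection{The probability of an edge.}\label{sec:edge}

Let $z,z'$ be at distance $2\rho$, with midpoint $m$. A \emph{circumball} is an open ball with $z$ and $z'$ on its boundary. Two nuclei have intersecting cells if and only if some circumball contains no nucleus. Define $\hat\rho$ by $\lambda_wv(\hat\rho)=d^4$, and consider the following decreasing events of the white process:
\begin{align*}
O(z,z')&:=\{\text{some circumball centred within $\tanh\rho$ of $m$ contains no white nucleus}\},\\
E(z,z')&:=\{\text{some circumball contains no white nucleus of $B(m,\hat\rho)$}\}.
\end{align*}

\begin{lemma}\label{lem:edge}
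Write $V=V(z,z')$.
\begin{enumerate}
\item[\rm(a)] If $V\le(1-\eps)d/e$, then $\P(O(z,z'))\ge1-d^{-3}$.
\item[\rm(b)] If $(1+\eps)d/e\le V\le d^3$, then $\P(E(z,z'))\le e^{-cd}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\tanh\rho$. Let the $i$-th white nucleus have distance $r_i$ from $m$, and put $s_i=\ln(v(r_i)/v(\rho))$. The $s_i$ form a Poisson process of intensity $Ve^s\dd s$ on $\R$. We represent the directions of the nuclei, seen from $m$, as $G_i/|G_i|$ with independent standard Gaussian vectors $G_i\in\R^d$.

The centre of a circumball lies at some distance $\ell$ from $m$, in a direction $u$ orthogonal to $zz'$. The hyperbolic cosine of its radius is $\cosh\ell\cosh\rho$. We encode it by $\xi=(\sqrt d/\tau)\tanh(\ell)\,u\in\R^n$. By the cosine rule, it omits the $i$-th nucleus if and only if
\begin{equation}\label{eq:perceptron}
\ip{G_i}\xi\le b(s_i)\frac{|G_i|}{\sqrt d},\qquad\text{where}\quad b(s_i):=\frac d\tau\cdot\frac{\cosh r_i-\cosh\rho}{\sinh r_i}.
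\end{equation}
The function $b$ is increasing. By~\eqref{eq:ratio}, $b(s)=(1+o(1))s$ uniformly in $\rho$ and in $|s|\le2\sqrt d$. For a standard normal $g$ and $a\ge0$ we have
\begin{equation}\label{eq:gardner}
\int_\R e^s\,\E(ag-s)_+^2\dd s=2e^{a^2/2}\ge e\,a^2,
\end{equation}
with equality on the right at $a=\sqrt2$. Below, $\delta>0$ is small in terms of $\eps$, and $S_+$ is the set of nonnegative unit vectors.

(a) We look for a solution with $|\xi|\le\sqrt2$, which implies $\ell\le\tau$. The constraints with $s_i>2\sqrt d$ then hold automatically. Outside an event of probability $o(d^{-3})$, no $s_i$ is below $-2\sqrt d$, and $\big||G_i|/\sqrt d-1\big|\le\delta$ whenever $|s_i|\le2\sqrt d$. It therefore suffices to solve
\[
\ip{G_i}\xi\le\beta_i:=s_i-2\delta|s_i|\qquad\text{for all $i$ with $|s_i|\le2\sqrt d$}.
\]
Write this system as $G\xi\le\beta$. If it has no solution with $|\xi|\le\sqrt2$, the minimax theorem gives $\min_{y\in S_+}\max_{|\xi|\le\sqrt2}\ip y{\beta-G\xi}<0$. Condition on the $s_i$, apply Theorem~\ref{thm:gordon}, and choose $\xi=\sqrt2h/|h|$ on its right-hand side. This bounds the probability of failure by
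\[
2\,\P\Big(\sum_i(\sqrt2g_i+\beta_i)_-^2\ge2|h|^2\Big),
\]
where $h$ is standard Gaussian in $\R^n$. By~\eqref{eq:gardner}, the sum has mean at most $2(1-\eps/2)d$. Each of its cumulants is $O(d)$, so its eighth central moment is $O(d^4)$. Since $|h|^2$ is concentrated around $n$, the probability is $O(d^{-4})$.

(b) Let $f_a(g,s)=(ag-s-\delta)_+^2/(1+a)^2$, extended continuously to $a\in[0,\infty]$. By~\eqref{eq:gardner}, the integral $\int e^s\,\E f_a\dd s$ is strictly larger than $e^{1-2\delta}a^2/(1+a)^2$ for every $a\in[0,\infty]$. By compactness there are constants $S$ and $c$ such that
\[
\int_{-S}^Se^s\,\E\big[f_a(g,s)1_{|g|\le S}\big]\dd s\ge\frac{e^{1-2\delta}a^2}{(1+a)^2}+c\qquad\text{for all }a .
\]
We use only the nuclei with $|s_i|\le S$. They all lie in $B(m,\hat\rho)$. The truncated functions $f_a$ are bounded, and uniformly Lipschitz in $a/(1+a)$. We apply the Chernoff bound for Poisson sums to a fixed finite net of values of $a$. It shows that, with probability $1-e^{-cd}$,
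\begin{equation}\label{eq:alla}
\sum_i(ag_i-s_i-\delta)_+^2>Ve^{1-2\delta}a^2\ge(1+\eps/2)\,d\,a^2\ge a^2|h|^2\qquad\text{for all }a\ge0 .
\end{equation}

Outside an event of probability $e^{-cd}$, all the relevant $|G_i|/\sqrt d$ are so close to $1$ that~\eqref{eq:perceptron} implies $\ip{G_i}\xi\le\beta_i:=s_i+\delta$. In that case $E(z,z')$ implies $\min_{|\xi|\le\sqrt d/\tau}\max_{y\in S_+}\ip y{G\xi-\beta}\le0$. By Theorem~\ref{thm:gordon}, the probability of this is at most twice the probability that $|(ag-\beta)_+|\le a|h|$ for some $a\ge0$. That event contradicts~\eqref{eq:alla}.
\end{proof}

\subsection{Overlapping balls.}\label{sec:overlap}

A hyperbolic ball can be largely covered by many distant balls of the same radius. The next lemma says that this cannot happen if we only use balls that are higher up.

\begin{lemma}\label{lem:overlap}
There are absolute constants $\eta,c>0$ such that the following holds for large $d$ and all $\rho>0$. Let $m_1,\dots,m_N$ have non-increasing heights and satisfy
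\[
\cosh\dist(m_i,m_j)\ge1+(1-\eta)\tanh^2\rho\qquad(i\ne j).
\]
Then the balls $B_i=B(m_i,\rho)$ satisfy $\mu\big(B_i\cap\bigcup_{j<i}B_j\big)\le e^{-cd}\mu(B_i)$.
\end{lemma}

\begin{proof}
We may assume $m_i=o$. Put $\tau=\tanh\rho$ and $a_j=(m_j-o)/\tau\in\R^d$ for $j\le i$. All heights involved are at least $1$. So by~\eqref{eq:dist} the $a_j$, including $a_i=0$, have pairwise distances at least $\sqrt{2(1-\eta)}$.

Let $X=(x,y)$ be uniform in $B_i$, at distance $\ell$ from $o$ in the direction $u=(u',u_d)$. Then $1/y=\cosh\ell-u_d\sinh\ell$ and $x=y\sinh(\ell)u'$. By~\eqref{eq:cap} and~\eqref{eq:ratio}, outside an event of exponentially small probability we have $|u_d|\le\eta$ and $\sinh\ell\ge(1-\eta)\sinh\rho$. In that case $\cosh\ell/\cosh\rho=1+O(\eta\tau^2)$, and so
\[
y\cosh\rho=1+O(\eta\tau),\qquad y\sinh\rho=\tau(1+O(\eta)),\qquad x=\tau(1+O(\eta))u',
\]
with absolute implied constants. Hence $B(X,\rho)$ is a Euclidean ball with centre $o+\tau(u+O(\eta))$ and radius $\tau(1+O(\eta))$. Thus $X\in B_j$ implies $|a_j-u|\le1+O(\eta)$.

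For $j<i$ this requires $\sqrt2-O(\eta)\le|a_j|\le2+O(\eta)$. We split these indices into $O(1/\eta)$ classes of the form $|a_j|=t+O(\eta)$, with $t\in[\sqrt2,2]$. Within a class, the unit vectors $a_j/|a_j|$ have pairwise distances at least $\sqrt2/t-O(\eta)$. By Theorem~\ref{thm:KL}, the class has at most $(t+O(\eta))^d2^{-0.09d}$ members.

For each member, $|a_j-u|\le1+O(\eta)$ forces $\ip u{a_j/|a_j|}\ge t/2-O(\eta)$. By~\eqref{eq:cap}, the class therefore contributes a probability of at most
\[
3\cdot2^{-0.09d}\big(t^2(1-t^2/4)+O(\eta)\big)^{n/2}.
\]
Since $t^2(1-t^2/4)\le1$, this is exponentially small once $\eta$ is small enough.
\end{proof}

\subsection{The volume of height sequences without shortcuts.}\label{sec:chains}

Nothing in this section depends on $d$. A \emph{Ptolemy array} on a convex polygon assigns a positive \emph{length} $\Lambda_{ab}$ to every side and every diagonal, in such a way that
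\[
\Lambda_{ac}\Lambda_{be}=\Lambda_{ab}\Lambda_{ce}+\Lambda_{ae}\Lambda_{bc}
\]
for all vertices $a,b,c,e$ in cyclic order. These are Penner's lambda lengths between horocycles~\cite{Penner}.

Label the vertices $\infty,0,1,\dots,k$, and put $y_i=1/\Lambda_{\infty i}$ and $D_l=\Lambda_{l-1,l}$. The relations that involve $\infty$ read
\begin{equation}\label{eq:ptolemy}
\Lambda_{ab}=\Lambda_{aj}\frac{y_j}{y_b}+\Lambda_{jb}\frac{y_j}{y_a}\qquad(a<j<b),
\end{equation}
and they give
\begin{equation}\label{eq:Lambda}
\Lambda_{ij}=\frac1{y_iy_j}\sum_{l=i+1}^jD_l\,y_{l-1}y_l\qquad(i<j).
\end{equation}
Conversely, \eqref{eq:Lambda} defines a Ptolemy array for any positive $y_i$ and $D_l$.

For given side lengths, we measure sets of arrays by Lebesgue measure in $(\ln y_1,\dots,\ln y_{k-1})$. Flipping one diagonal of a triangulation replaces $\ln\Lambda$ by $f-\ln\Lambda$, where $f$ depends only on the other edges. All triangulations are connected by flips. So our measure is Lebesgue measure in the log-lengths of the diagonals of \emph{any} triangulation, and it does not depend on the labelling.

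Let $W(\ell_1,\dots,\ell_{k+2})$ be the measure of the set of arrays with sides $\ell_1,\dots,\ell_{k+2}$ in which every diagonal has length at least $1$. For a triangle, $W=1$. With unit sides, this set is the superunitary region of Gunawan and Muller~\cite{GM}. By~\eqref{eq:Lambda}, if $y_1,\dots,y_{k-1}$ are fixed, then all lengths are non-decreasing in the side lengths. So $W$ is non-decreasing in each variable. Put
\[
F_k(\ell):=W(1,\dots,1,\ell),\qquad\text{for a polygon with $k+2$ sides}.
\]
Then $F_1=1$. Also $F_2(\ell)=\ln(1+\ell)$, because the two diagonals have product $1+\ell$.

\begin{lemma}\label{lem:growth}
All $F_k(1)$ are finite, and $\limsup_kF_k(1)^{1/k}=1/\zeta_*$.
\end{lemma}

\begin{proof}
We first show that, for $k\ge3$ and $0<\ell\le1$,
\begin{equation}\label{eq:recursion}
F_k(\ell)=\sum_{j=1}^{k-2}\int_0^1F_j(u)F_{k-j}(u\ell)\frac{\mathrm du}u .
\end{equation}
Take $y_0=1$, $y_k=1/\ell$ and all $D_l=1$. Let $T$ be the set of arrays in which every diagonal, except possibly $0k$, has length at least $1$.

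Let $u=y_j\le1$ be the largest of $y_1,\dots,y_{k-1}$. By~\eqref{eq:ptolemy}, the conditions on the diagonals $ab\ne0k$ with $a<j<b$ follow from the others. After dividing all $y_i$ by $u$, the remaining conditions are those defining $F_j(u)$ and $F_{k-j}(u\ell)$. So the measure of $T$ is the sum in~\eqref{eq:recursion} with the term $j=k-1$ included.

It remains to remove the part of $T$ where $u:=\Lambda_{0k}<1$. There $\Lambda_{\infty i}=(\Lambda_{ik}+\ell\Lambda_{0i})/u>1$ holds automatically for $0<i<k$. Using a triangulation that contains $0k$, we see that this part has measure $\int_0^1F_{k-1}(u)\dd u/u$. This is exactly the term $j=k-1$. By induction $F_k(\ell)=O(\ell)$ for each $k\ge2$, so all terms are finite and~\eqref{eq:recursion} follows.

Now fix $\zeta>0$. For a nonnegative function $G$ on $(0,1]$ and $s>0$, put
\[
\mathcal TG(\ell):=\zeta^2\ln(1+\ell)+\int_0^1(\zeta+G(u))\,G(u\ell)\frac{\mathrm du}u,\qquad
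X(s):=\int_0^1(\zeta+G(u))\,u^{s}\frac{\mathrm du}u .
\]
By~\eqref{eq:recursion}, the partial sums $G_N=\sum_{k=2}^N\zeta^kF_k$ satisfy $G_N\le\mathcal TG_N$, and $G_\infty=\mathcal TG_\infty$.

Suppose that $G(\ell)=O(\ell)$ and $0<s<1$. Write
\[
g_\pm=\int_0^1G(u)u^{\pm s}\frac{\mathrm du}u,\qquad X=X(s)=g_++\frac\zeta s,\qquad Y=g_--\frac\zeta s,\qquad K=\frac{\zeta^2\pi}{s\sin\pi s}.
\]
We integrate the three terms of $\mathcal TG$ against $(\ell^s+\ell^{-s})\dd\ell/\ell$ over $(0,1)$. The first gives $K-\zeta^2/s^2$, because $\int_0^\infty\ln(1+\ell)\ell^{-s-1}\dd\ell=\pi/(s\sin\pi s)$. By Fubini's theorem, the other two give $(\zeta/s)(g_--g_+)$ and $g_+g_-$. Hence
\begin{equation}\label{eq:WH}
\int_0^1(\mathcal TG-G)(\ell)\,(\ell^s+\ell^{-s})\frac{\mathrm d\ell}\ell=(1-X)(1-Y)-(1-K).
\end{equation}

Let $\zeta<\zeta_*$, and choose $s$ with $K<1$. For $G=G_N$, \eqref{eq:WH} gives $(1-X)(1-Y)\ge1-K>0$. The same holds for every smaller $\zeta$, and $X$ is a polynomial in $\zeta$ that vanishes at $0$. So $X<1$. As $1-Y\le1+\zeta/s$, we get
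\[
1-X\ge\frac{1-K}{1+\zeta/s}.
\]
The inequality $G_N\le\mathcal TG_N$ gives $\sup_\ell G_N(\ell)/\ell^s\le\zeta^2/(1-X)$. This bound does not depend on $N$, so $G_\infty(1)<\infty$.

Conversely, suppose that $G_\infty(1)<\infty$, and take $G=G_\infty$, which is then bounded. The number $I=\inf_\ell G(\ell)/\ell$ is positive and finite, and satisfies $I\ge\zeta^2\ln2+X(1)I$. So $X(1)<1$. Then $\sup_\ell G_N(\ell)/\ell\le\zeta^2/(1-X(1))$ for all $N$, so that $G(\ell)=O(\ell)$. Since $X(s)\to\infty$ as $s\searrow0$, there is an $s\in(0,1)$ with $X(s)=1$. For this $s$, \eqref{eq:WH} gives $K=1$. Hence $\zeta\le\zeta_*$.
\end{proof}

We next show that this growth rate is stable when the sides are lengthened.

\begin{lemma}\label{lem:stable}
For every $0<\zeta<\zeta_*$ there are $C_0$ and $\alpha_0$ such that, for all $k$ and all $\ell_1,\dots,\ell_{k+2}\ge1$,
\[
W(\ell_1,\dots,\ell_{k+2})\le C_0\,\zeta^{-k}k^{-2}\prod_i\ell_i^{\alpha_0}.
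\]
\end{lemma}

\begin{proof}
Choose $C_0$ with $b_k:=C_0\zeta^{-k}k^{-2}\ge F_k(1)$ for all $k$. Then $\sum_{j=1}^{k-1}b_jb_{k-j}\le\alpha_0b_k$ with $\alpha_0=14C_0$. We use induction on $k$; the case $k=1$ is trivial. Write $L=\sum\ln\ell_i$.

Consider a side of length $\ell\ge e^h$, where $h>0$, and label the polygon so that this side is $\infty0$. Split the arrays counted by $W$ into two sets.

In the first set, $\Lambda_{\infty j}\ge e^h$ for all $0<j<k$. Multiplying all $y_i$ by $e^h$ preserves the measure and the $\Lambda_{ij}$, and divides the two sides at $\infty$ by $e^h$. By monotonicity, the first set has measure at most the value of $W$ with $\ell$ replaced by $\ell e^{-h}$.

In the second set, $\Lambda_{\infty j}\in[1,e^h)$ for some $j$. We cut the polygon along $\infty j$ and apply the induction hypothesis to both parts. So the second set has measure at most
\[
h\,e^{\alpha_0(L+2h)}\sum_jb_jb_{k-j}\le h\,\alpha_0b_k\,e^{\alpha_0(L+2h)}.
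\]

We now shorten all sides to $1$ in steps of size $h\to0$. This yields $W\le F_k(1)+b_k\int_0^L\alpha_0e^{\alpha_0u}\dd u\le b_ke^{\alpha_0L}$.
\end{proof}

Given $t_0=0,t_1,\dots,t_k$ and $y_i=e^{t_i}$, we call a pair $(i,j)$ \emph{visible} if $j\ge i+2$ and $t_l<\min(t_i,t_j)$ for all $i<l<j$. We ignore ties, which have measure zero. Let $\Omega_k(L)$ be the set of $(t_1,\dots,t_k)$ such that $t_k=\max_{0\le i\le k}t_i$ and such that the following holds: there are $D_1,\dots,D_k\ge1$ with $\sum\ln D_l\le L$ for which the numbers~\eqref{eq:Lambda} satisfy $\Lambda_{ij}\ge1$ for all visible pairs.

\begin{corollary}\label{cor:Omega}
For every $0<\zeta<\zeta_*$ there is an $\alpha$ such that, for all $k\ge1$ and $L\ge0$,
\[
\int_{\Omega_k(L)}e^{-\alpha t_k}\dd t_1\cdots\mathrm dt_k\le\zeta^{-k}e^{\alpha L}.
\]
\end{corollary}

\begin{proof}
Take $\zeta<\zeta_1<\zeta_*$, and let $C_0,\alpha_0,b_k$ be as in Lemma~\ref{lem:stable} for $\zeta_1$. First fix the $D_l$. By~\eqref{eq:ptolemy} and induction on $j-i$, the conditions for the visible pairs imply $\Lambda_{ij}\ge1$ for all $i<j$.

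Cut the sequence $t_0,\dots,t_k$ at its left-to-right maxima. Let $i<j$ be consecutive such indices, and fix $t_i<t_j$. The admissible values of $t_{i+1},\dots,t_{j-1}$ have measure at most
\[
W(1,D_{i+1},\dots,D_j,y_i/y_j)\le b_{j-i}\prod_{l=i+1}^jD_l^{\alpha_0}.
\]
Integrating $e^{-\alpha(t_j-t_i)}$ over $t_j>t_i$ gives a factor $1/\alpha$. If $\alpha\ge2C_0$, then $\sum_mC_0/(\alpha m^2)\le1$. So the sum over all possible sets of cut points is at most $\zeta_1^{-k}\prod_lD_l^{\alpha_0}$.

To let the $D_l$ vary, round $\ln D_l$ up to $\eta(j_l+1)$, where $j_l=\lfloor\eta^{-1}\ln D_l\rfloor$. Then $\sum j_l\le L/\eta$. For any $B>0$, there are at most $e^{BL/\eta}(1-e^{-B})^{-k}$ such vectors $(j_l)$. The integral is therefore at most
\[
\big(\zeta_1^{-1}e^{\alpha_0\eta}(1-e^{-B})^{-1}\big)^k\,e^{(\alpha_0+B/\eta)L}.
\]
Now choose $\eta$ small, $B$ large, and finally $\alpha$ large.
\end{proof}

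\subsection{Counting paths with independent edges.}\label{sec:indep}

In this section and the next, $V_*=(1+\eps)d/e$. Put
\[
P(z,z'):=\begin{cases}1&\text{if }D(z,z')\le1,\\ d^{-1}D(z,z')^{-2n}&\text{otherwise.}\end{cases}
\]
A sequence $z_0,\dots,z_k$ is \emph{shortcut-free} if $D(z_i,z_j)>1$ whenever $j\ge i+2$. For $h>0$ let
\[
S(h):=\sum_{k\ge1}\int\prod_{l=1}^kP(z_{l-1},z_l)\ \nu(\mathrm dz_1)\cdots\nu(\mathrm dz_k).
\]
Here $z_0=o$, and the integral is over the shortcut-free sequences with $t_k=\max_it_i\ge h$.

\begin{proposition}\label{prop:S}
Fix $\delta>0$. If $A_1\le1-\delta$ or $A\le(1-\delta)\zeta_*$, then $S(h)\le Ce^{-nh/4}$.
\end{proposition}

\begin{proof}
We have $P\le\sum_{i\ge0}\pi_i1\{D\le e^{2i/n}\}$, where $\pi_0=1$ and $\pi_i=d^{-1}e^{-4(i-1)}$ for $i\ge1$. Insert this bound for every step, and let $i_l$ be the index used in step $l$.

Given the heights, $x_l-x_{l-1}$ then ranges over a centred ball of volume $\kappa_n(y_{l-1}y_l)^{n/2}e^{i_l}\chi_{i_l}(s_l)$. Here $s_l=t_l-t_{l-1}$, and $\chi_i$ is $\chi$ with $\sigma$ replaced by $\sigma e^{i/n}$. The powers of the heights telescope, and we obtain
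\begin{equation}\label{eq:Sh}
S(h)\le\sum_{k\ge1}A^k\sum_{i_1,\dots,i_k}\int_{t_k=\max t_i\ge h}e^{-nt_k/2}\,\P_t(\text{shortcut-free})\prod_{l=1}^k\pi_{i_l}e^{i_l}\chi_{i_l}(s_l)\dd t .
\end{equation}
Under $\P_t$, the horizontal steps are independent and uniform in their balls.

Suppose first that $A_1\le1-\delta$. Bound the probability in~\eqref{eq:Sh} by $1$. Since $A\int\chi_i\le A_1e^{i/n}$ and $\sum_i\pi_ie^{i+i/n}=1+o(1)$, the claim follows.

Suppose now that $A\le(1-\delta)\zeta_*$. Take $\zeta=(1-\delta/2)\zeta_*$, and let $\alpha$ be as in Corollary~\ref{cor:Omega}. Let $K\ge4$ be a large power of two. Fix $k$, the $i_l$ and the heights. Write $x_l-x_{l-1}=\sqrt{\beta_l}\,\theta_l$, where the $\theta_l$ are independent uniform unit vectors. We will show that a shortcut-free path has $t\in\Omega_k(L)$ for an $L$ that is typically small compared with $k$.

Split the steps $1,\dots,k$ into consecutive \emph{blocks} of length $K$; the last may be shorter. Join two blocks if they contain the first step $i+1$ and the last step $j$ of some visible pair $(i,j)$. Two visible pairs cannot satisfy $i<i'<j<j'$. So the graph on the blocks is outerplanar, and its vertices can be ordered so that each has at most two earlier neighbours.

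Call two distinct steps \emph{partners} if their blocks are equal or joined, and put
\[
\Xi_l=\sum_{l'\text{ partner of }l}|\ip{\theta_l}{\theta_{l'}}|,\qquad\Xi=\sum_l\Xi_l .
\]
Reveal the $\theta_l$ in an order in which each step has at most $3K$ earlier partners. Each new step adds at most $6K$ to $\Xi$, with conditional mean at most $6K/\sqrt n$. Hence, uniformly in the heights,
\begin{equation}\label{eq:Xi}
\E_t\,e^{(\alpha+1)\Xi}\le(1+o(1))^k .
\end{equation}

A \emph{dyadic interval} is a set $Q=\{am+1,\dots,(a+1)m\}\subseteq\{1,\dots,k\}$, where $m\ge K$ is a power of two. Let $l(Q)\in Q$ maximise $\beta_l$ over $Q$. Define
\[
D_l:=e^{2i_l/n}(1+1/K)(1+\Xi_l)\prod_{Q:\,l(Q)=l}|Q|^4 .
\]
Then $\sum\ln D_l\le L_0+\Xi$, where $L_0=\frac2n\sum i_l+Ck\,(\ln K)/K$ with an absolute constant $C$.

Let $(i,j)$ be visible. Let $I$ be the set of steps in $\{i+1,\dots,j\}$ that lie in the block of $i+1$ or in the block of $j$. The other steps form a disjoint union of dyadic intervals $Q$, at most two of each length. For these, $\sum|Q|^{-2}\le3/K^2$. By the Cauchy--Schwarz inequality,
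\begin{align*}
|x_j-x_i|^2&\le(1+1/K)\Big|\sum_{l\in I}\sqrt{\beta_l}\,\theta_l\Big|^2+(1+K)\Big(\sum_Q|Q|\sqrt{\beta_{l(Q)}}\Big)^2\\
&\le(1+1/K)\sum_{l\in I}\beta_l(1+\Xi_l)+\sum_Q|Q|^4\beta_{l(Q)}\ \le\ \sum_{l=i+1}^j\beta_lD_le^{-2i_l/n}.
\end{align*}
Visibility also gives $|y_j-y_i|\le\max(|y_j-y_{j-1}|,|y_{i+1}-y_i|)$. By~\eqref{eq:D}, every step satisfies $\beta_l+(y_l-y_{l-1})^2/4\sigma^2\le e^{2i_l/n}y_{l-1}y_l$. Together these give $D(z_i,z_j)\le\Lambda_{ij}$. So a shortcut-free path has $t\in\Omega_k(L_0+\Xi)$.

We distinguish cases according to the integer part $m$ of $\Xi$. By~\eqref{eq:Xi} and Corollary~\ref{cor:Omega},
\[
\int_{t_k=\max t_i}e^{-\alpha t_k}\,\P_t(\text{shortcut-free})\dd t\le\sum_{m\ge0}\zeta^{-k}e^{\alpha(L_0+m+1)}(1+o(1))^ke^{-(\alpha+1)m}.
\]
Insert this into~\eqref{eq:Sh}, using $\chi_i\le1$, $e^{-nt_k/2}\le e^{-nh/4}e^{-\alpha t_k}$ and $\sum_i\pi_ie^{i+2\alpha i/n}=1+o(1)$. We get
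\[
S(h)\le Ce^{-nh/4}\sum_k\Big((1+o(1))\,e^{C\alpha(\ln K)/K}A/\zeta\Big)^k .
\]
Since $A/\zeta\le1-\delta/2$, the series converges if $K$ was chosen large enough.
\end{proof}

\subsection{Reduced paths.}\label{sec:red}

For $j\ge0$ let $V_j=2^{j-1}d^3$. Define $\rho_j$ by $\lambda_wv(\rho_j)=V_j$, and put $\tau_j=\tanh\rho_j$. Fix a maximal $(\tau_j/2d)$-separated set $\mathcal N_j\subset\Hd$.

We call $z_0,\dots,z_k$ a \emph{reduced path} if it is shortcut-free and every step $l$ with $D(z_{l-1},z_l)>1$ can be given one of the following labels.
\begin{itemize}
\item The label $*$ requires that $V(z_{l-1},z_l)\le d^3$ and that $E(z_{l-1},z_l)$ holds.
\item A label $(j,a)$, with $a\in\mathcal N_j$, requires that $B(a,\rho_j)$ contains no white nucleus and that $z_{l-1},z_l\in B(a,\rho_j+3\tau_j)$.
\end{itemize}
Moreover, if two different steps have labels $(j,a)$ and $(j,a')$, we require $\dist(a,a')\ge2\tau_j$. For given points, being a reduced path is an event of the white process.

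\begin{lemma}\label{lem:reduce}
Every finite sequence of distinct black nuclei in which consecutive cells intersect has a subsequence, with the same first and last terms, that is a reduced path.
\end{lemma}

\begin{proof}
We move along the sequence. Let $z$ be the current term and $z'$ its successor. If some later term $z''$ has $D(z,z'')\le1$, we move to the last such term. If not, and $V(z,z')\le d^3$, we move to $z'$ and use the label $*$.

In the remaining case, $z$ and $z'$ have an empty circumball whose radius lies in $[\rho_{j+1},\rho_{j+2})$ for some $j\ge0$. Choose $a\in\mathcal N_j$ within distance $\tau_j/2d$ of its centre. By~\eqref{eq:vol}, $\rho_{j+1}-\rho_j\ge\tau_j/2d$ and $\rho_{j+2}-\rho_j\le\tau_j/2$. So $B(a,\rho_j)$ is empty and $z,z'\in B(a,\rho_j+\tau_j)$. We move to the last term that lies in $B(a,\rho_j+3\tau_j)$, and use the label $(j,a)$.

The resulting subsequence is shortcut-free. If a later step has label $(j,a')$, then $B(a',\rho_j+\tau_j)$ contains a term that lies outside $B(a,\rho_j+3\tau_j)$. Hence $\dist(a,a')\ge2\tau_j$.
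\end{proof}

\begin{proposition}\label{prop:red}
For all $z_0,\dots,z_k\in\Hd$,
\[
\P(z_0,\dots,z_k\text{ is a reduced path})\le\prod_{l=1}^kP(z_{l-1},z_l).
\]
\end{proposition}

\begin{proof}
We may assume that the sequence is shortcut-free. Fix a labelling that meets all the deterministic requirements.

Split the steps labelled $*$ into three classes according to $l$ modulo $3$. Take two steps in one class, with midpoints $m,m'$. Each endpoint of one is at distance more than $2r$ from each endpoint of the other, and both steps have length at most $2\hat\rho$. Applying~\eqref{eq:median} twice,
\[
\cosh\dist(m,m')\ge\frac{\cosh2r}{\cosh^2\hat\rho}=1+\frac{2\sigma^2-\sinh^2\hat\rho}{\cosh^2\hat\rho}=1+(1-o(1))\tanh^2\hat\rho .
\]
The last step uses $\sinh\hat\rho=(1+o(1))\sigma$, which follows from~\eqref{eq:ratio}. So Lemma~\ref{lem:overlap} applies to the balls $B(m,\hat\rho)$ of one class. In the order of that lemma, each of them meets the union of its predecessors in a set of $\lambda_w\mu$-measure at most $d^4e^{-cd}\le\ln2$. By~\eqref{eq:decouple} and Lemma~\ref{lem:edge}(b), the events $E(z_{l-1},z_l)$ of a class with $N$ members all hold with probability at most $(2e^{-cd})^N$.

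Next suppose that $N$ steps have labels of the form $(j,\cdot)$. Since $\cosh2\tau_j\ge1+\tau_j^2$, Lemma~\ref{lem:overlap} also applies to the corresponding balls $B(a,\rho_j)$. They are all free of white nuclei with probability at most $e^{-NV_j/2}$.

For any events $H_i$ and weights $w_i\ge0$ with $\sum w_i\le1$, we have $\P(\bigcap H_i)\le\prod\P(H_i)^{w_i}$. We give weight $1/6$ to each of the three classes and weight $1/(4(j+1)^2)$ to the labels $(j,\cdot)$. The labelling is then valid with probability at most a product over the labelled steps. In this product, a label $*$ contributes $e^{-cd}$ and a label $(j,a)$ contributes $\exp(-V_j/(8(j+1)^2))$.

It remains to show that, for a step $zz'$ with $D=D(z,z')>1$, the sum of these contributions over all possible labels is at most $d^{-1}D^{-2n}$. By~\eqref{eq:ratio}, the label $*$ is possible only if $D^{n/2}\le d^3$. A label $(j,a)$ is possible only if $D^{n/2}\le e^{3n}V_j$.

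To count the possible $a$, let $m$ be the midpoint of $zz'$. By~\eqref{eq:median}, $\cosh\dist(a,m)\le\cosh(\rho_j+3\tau_j)/\cosh r$. Therefore
\[
\sinh\dist(a,m)\le\frac{\sinh(\rho_j+3\tau_j)}{\cosh r}\le e^3\tau_j\gamma_j,\qquad\text{where}\quad1\le\gamma_j:=\frac{\cosh\rho_j}{\cosh r}\le\frac{\sinh\rho_j}{\sigma}\le V_j^{1/n}.
\]
The balls of radius $\tau_j/4d$ around the points of $\mathcal N_j$ are disjoint. So by~\eqref{eq:ratio} there are at most $(Cd\gamma_j)^d\le(Cd)^dV_j^2$ choices for $a$. Thus $D^{2n}$ times the sum of the contributions is at most
\[
d^{12}e^{-cd}+\sum_{j\ge0}e^{12n}(Cd)^dV_j^6\exp\Big(-\frac{V_j}{8(j+1)^2}\Big).
\]
As $V_j=2^{j-1}d^3$, this is less than $d^{-1}$ for large $d$.
\end{proof}

Lemma~\ref{lem:reduce} applies in particular to a path stopped at its first nucleus of height at least $e^h$. The Mecke formula and Propositions~\ref{prop:S} and~\ref{prop:red} now give the following.

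\begin{corollary}\label{cor:climb}
Under the assumption of Proposition~\ref{prop:S}, for all $h>0$,
\[
\P^o(\text{the cluster of $o$ contains a nucleus of height at least }e^h)\le Ce^{-nh/4}.
\]
\end{corollary}

\subsection{Percolation in a slab.}\label{sec:slab}

From now on $V_*=(1-\eps)d/e$. We construct a random shortcut-free path whose law is as spread out as possible. The next lemma lets us confine a random walk to a slowly moving ball at almost no cost. Its proof is in Appendix~\ref{app:steer}.

\begin{lemma}\label{lem:steer}
Let $c_0,\delta>0$, and let $M$ be large enough. On a Euclidean space define
\[
\varphi(u)=(1+M^2-|u|^2)1_{|u|\le M}.
\]
Let $\xi$ be a symmetric random vector with $\E|\xi|^2\le1/c_0$, such that $\P(|\xi-w|\le1/4)\ge c_0$ for every unit vector $w$. Then $\E\varphi(u+u'+\xi)\ge(1-\delta)\varphi(u)$ whenever $|u|\le M$ and $|u'|\le1/M$.
\end{lemma}

We choose the heights first. A \emph{height rule} is a random sequence $t_0=0,t_1,t_2,\dots$ in which each $t_l$ has a conditional density $\psi_l$ given its predecessors. We require constants $C$ and $\eta,\theta\in(0,1)$, independent of $d$ and $\lambda$, such that the following always hold, with $y_l=e^{t_l}$ and $s_l=t_l-t_{l-1}$:
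\begin{enumerate}
\item[(H1)] $-C\le t_l\le0$ and $\chi(s_l)\ge1/C$;
\item[(H2)] $\sum_{l=i+1}^jy_{l-1}y_l\ge(1+\eta)y_iy_j$ whenever $j\ge i+2$;
\item[(H3)] $\prod_{l=i+1}^j\psi_l/(A\chi(s_l))\le C\theta^{j-i}$ whenever $j>i$.
\end{enumerate}

\begin{lemma}\label{lem:rule}
Fix $\delta>0$. For large $d$, a height rule exists in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\sigma/\sqrt n\to0$ and $A_1\ge1+\delta$;
\item[\rm(b)] $\sigma/\sqrt n\to\infty$ and $A\ge(1+\delta)\zeta_*$;
\item[\rm(c)] $\sigma\ge\delta\sqrt n$ and $A$ exceeds a constant that depends only on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $b=2\sigma/\sqrt n$, which tends to $0$. Then $\chi(b\xi)\le e^{-\xi^2/2}$, and $\chi(b\xi)\to e^{-\xi^2/2}$ locally uniformly. In particular $A\int\chi=(1+o(1))A_1$. Lemma~\ref{lem:steer} applies in $\R$ to the density proportional to $\chi(b\xi)$, with a small $\delta'$ in place of $\delta$.

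Let $u_0=M$, let $u_l$ have conditional density proportional to $\chi(b(u_l-u_{l-1}))\varphi(u_l)$, and put $t_l=b(u_l-M)$. Then
\[
\frac{\psi_l}{A\chi(s_l)}\le\frac{\varphi(u_l)}{\varphi(u_{l-1})}\cdot\frac1{(1-\delta')A\int\chi}.
\]
The first factor telescopes, and $1\le\varphi(u_l)\le1+M^2$. This gives (H3). Condition (H1) is clear, and (H2) holds because all $y_l$ are $1-o(1)$.

(b) Choose $\zeta_*<\zeta<(1+\delta)\zeta_*$. By Lemma~\ref{lem:growth} there is a $k\ge2$ with $\frac12\ln(3/2)F_k(1)>\zeta^{-k}$. In the coordinates $(\ln y_1,\dots,\ln y_{k-1})$, consider the open set of arrays with unit sides in which every diagonal is longer than $1$. It has measure $F_k(1)$. So it contains a finite union $T$ of closed cubes of a fine grid with measure at least $F_k(1)/2$.

For $m\ge0$, let $(t_{mk+1},\dots,t_{mk+k-1})$ be uniform on $T$ and let $t_{mk+k}$ be uniform on $[\ln(2/3),0]$, all independently. The $\psi_l$ are bounded, and their product over one period is at most $\zeta^k$. Since $\chi(s_l)=1-o(1)$, we get (H1) and (H3).

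Condition (H2) says that $\Lambda_{ij}\ge1+\eta$, with all $D_l=1$. Suppose that no multiple of $k$ lies strictly between $i$ and $j$. Then (H2) follows from the compactness of $T$ and from monotonicity in the side lengths, because $y_{mk}\le1$. Otherwise, apply~\eqref{eq:ptolemy} with that multiple of $k$ as the middle index. By induction on $j-i$ it gives $\Lambda_{ij}\ge\frac23+\frac23$.

(c) Use the construction from (b), for any fixed $k$ and $T$. Now $\chi(s_l)$ is bounded below in terms of $\delta$, so (H3) holds when $A$ is large.
\end{proof}

\begin{proposition}\label{prop:second}
Suppose that a height rule exists. Then for every $k$, with probability at least $c$, there are black nuclei $z_1,\dots,z_k$ with the following properties, where $z_0=o$. For all $l$, the event $O(z_{l-1},z_l)$ holds, $c\le D(z_{l-1},z_l)\le1$ and $-C\le t_l\le0$. Moreover, $|x_k|\ge(ck-C)/\sqrt n$.
\end{proposition}

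\begin{proof}
\emph{Step 1: the random path.} Fix $\delta>0$ with $\theta':=\theta/(1-2\delta)<1$. Let $M$ and $\varphi$ be as in Lemma~\ref{lem:steer} on $\R^4$, for a sufficiently small constant $c_0$. Let $\gamma_0=0,\gamma_1,\dots$ be a random walk in $\R^4$ with independent steps $(1,\pm1,\pm1,\pm1)/2M$, where the signs are uniform. Generate the heights by the height rule, independently of $\gamma$.

Given $\gamma$ and the heights, put $x_0=0$ and
\[
x_l=x_{l-1}+\varrho_lU_l,\qquad\varrho_l=\sqrt{y_{l-1}y_l}\;\chi(s_l)^{1/n}\in[c,1],\qquad u_l=\sqrt n\,\Pi x_l-\gamma_l .
\]
Here $\Pi$ is the projection onto the first four coordinates. The vector $U_l$ lies in the unit ball of $\R^n$, so $D(z_{l-1},z_l)\le1$. Its conditional density is proportional to $\varphi(u_l)$ on the set where
\begin{equation}\label{eq:allowed}
|U_l|^2\ge1-\eta'\quad\text{and}\quad|\ip{U_l}{x_{l-1}-x_i}|\le\eta'\ \text{ for all $i<l$ with $|x_{l-1}-x_i|\le3$},
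\end{equation}
and is zero elsewhere. Here $\eta'$ is a small constant.

By induction $|u_l|\le M$ for all $l$. The drift of $\gamma$ then gives the stated bound on $|x_k|$. It also shows that~\eqref{eq:allowed} involves only $O(\sqrt n)$ indices $i$. So a uniform point $U$ of the ball violates~\eqref{eq:allowed} with probability $o(1)$. Moreover, $\sqrt n\varrho_l\Pi U$ is asymptotically normal with covariance $\varrho_l^2I$. Hence Lemma~\ref{lem:steer} applies to it, and the density of $U_l$ relative to the uniform law is at most
\begin{equation}\label{eq:Udens}
\frac{\varphi(u_l)}{(1-2\delta)\varphi(u_{l-1})}.
\end{equation}

If $|x_{j-1}-x_i|>3$, then $|x_j-x_i|\ge2$. Otherwise~\eqref{eq:allowed} gives $|x_j-x_i|^2\ge|x_{j-1}-x_i|^2+(1-\eta/3)y_{j-1}y_j$, provided $\eta'$ is small. Therefore
\begin{equation}\label{eq:sep}
|x_j-x_i|^2\ge\min\Big(4,\ (1-\eta/3)\sum_{l=i+1}^jy_{l-1}y_l\Big).
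\end{equation}
In particular $D(z_{l-1},z_l)\ge c$. By (H2), $|x_j-x_i|^2\ge(1+\eta/3)y_iy_j$ for $j\ge i+2$. So the path is shortcut-free.

\emph{Step 2: two density bounds.} Condition on $\gamma$ and on $z_1,\dots,z_i$. By~\eqref{eq:Udens} and (H3), the joint density of $z_{i+1},\dots,z_j$ with respect to $\nu^{\otimes(j-i)}$ is at most
\begin{equation}\label{eq:run}
C\,\theta'^{\,j-i}\,e^{n(t_j-t_i)/2}.
\end{equation}
We claim that, for $j\ge i+2$, the density of $z_j$ alone with respect to $\nu$ is at most
\begin{equation}\label{eq:landing}
C\,e^{-cn}\,e^{n(t_j-t_i)/2}.
\end{equation}

To see this, condition also on all the heights. Let $K\ge2$ be a constant so large that the right-hand side of~\eqref{eq:sep} equals $4$ when $j-i\ge K$. A sum of independent uniform points of centred balls has a radially non-increasing density. At $x$, this density is therefore at most $1/(\kappa_n|x|^n)$. If $j-i\le K$, then~\eqref{eq:Udens} and~\eqref{eq:sep} show that the density of $x_j$ is at most
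\[
C(1+\eta/3)^{-n/2}\kappa_n^{-1}(y_iy_j)^{-n/2}.
\]
If $j-i>K$, we condition further on the path up to time $j-K$ and get the smaller bound $C2^{-n}\kappa_n^{-1}$. Finally, $t_j$ has density at most $CA$, by (H3). This proves~\eqref{eq:landing}.

\emph{Step 3: the second moment.} Let $f_\gamma$ be the density of $\mathbf z=(z_1,\dots,z_k)$ with respect to $\nu^{\otimes k}$, given $\gamma$. Let $f=\E f_\gamma$ and $O(\mathbf z)=\bigcap_lO(z_{l-1},z_l)$. By Lemma~\ref{lem:edge}(a) and Harris--FKG, $\P(O(\mathbf z))>0$ whenever $f(\mathbf z)>0$. Define
\[
X:=\sum_{\mathbf z}f(\mathbf z)\frac{1_{O(\mathbf z)}}{\P(O(\mathbf z))},
\]
where the sum is over the $k$-tuples of distinct black nuclei. By the Mecke formula, $\E X=1$. So it suffices to prove $\E X^2\le C$.

Let $\gamma'$ be an independent copy of $\gamma$. The Mecke formula gives
\begin{equation}\label{eq:second}
\E X^2=\E_{\gamma,\gamma'}\int f_\gamma(\mathbf z)\sum_{J,\pi}\int f_{\gamma'}(\mathbf z')\,Q(\mathbf z,\mathbf z')\prod_{j\notin J}\nu(\mathrm dz'_j)\ \nu^{\otimes k}(\mathrm d\mathbf z).
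\end{equation}
The sum is over all $J\subseteq\{1,\dots,k\}$ and all injections $\pi:J\to\{1,\dots,k\}$. We set $z'_j=z_{\pi(j)}$ for $j\in J$, and
\[
Q(\mathbf z,\mathbf z')=\frac{\P(O(\mathbf z)\cap O(\mathbf z'))}{\P(O(\mathbf z))\,\P(O(\mathbf z'))}.
\]

Put $H=\sum_{l\ge0}(1+|\gamma_l-\gamma'_l|)^{-4}$. The walk $\gamma-\gamma'$ is transient on a three-dimensional lattice. So $\E H$ is bounded, uniformly in the starting point of that walk. By the Markov property (Khas'minskii's lemma), $\E e^{cH}\le2$ for some $c>0$. It therefore suffices to show that the sum over $J,\pi$ in~\eqref{eq:second} is at most $Ce^{o(1)H}$.

For all $l$ and $i$ we have
\begin{equation}\label{eq:walks}
|\gamma'_l-\gamma_i|\ge|l-i|/2M\qquad\text{and}\qquad|\gamma'_l-\gamma_l|\le3|\gamma'_l-\gamma_i| .
\end{equation}
Call $l$ \emph{near} if $|\gamma'_l-\gamma_i|\le200\sqrt n$ for some $i$, and \emph{far} otherwise. By~\eqref{eq:walks}, the number $N$ of near indices is at most $Cn^2H$.

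\emph{Step 4: the white nuclei.} The event $O(z_{l-1},z_l)$ is determined by the white nuclei in
\[
\mathcal B(z_l):=B(z_l,2r+2\tanh r).
\]
On this ball, $D(\cdot,z_l)\le e^2$. Let $O'$ be the intersection of the events $O(z'_{l-1},z'_l)$ over the far $l$. By Harris--FKG and Lemma~\ref{lem:edge}(a), $\P(O(\mathbf z'))\ge(1-d^{-3})^N\P(O')$. So~\eqref{eq:decouple} gives
\[
\ln Q\le2d^{-3}N+\sum_{l\text{ far}}\sum_i\lambda_w\mu\big(\mathcal B(z'_l)\cap\mathcal B(z_i)\big).
\]

For far $l$ we have $\Delta:=|x'_l-x_i|\ge|\gamma'_l-\gamma_i|/2\sqrt n\ge100$. By~\eqref{eq:D}, a point $(2\sigma x,y)$ in both balls satisfies $|x-x_i|^2\le e^2y$ and $|x-x'_l|^2\le e^2y$. Hence $y\ge\Delta^2/4e^2>300$. This is possible only if $r\ge1$, and then $\lambda_w\kappa_n(2\sigma)^n\le e^n$ by~\eqref{eq:vol}. Therefore
\[
\lambda_w\mu\big(\mathcal B(z'_l)\cap\mathcal B(z_i)\big)\le e^{2n}\int_{\Delta^2/4e^2}^\infty y^{-n/2}\frac{\mathrm dy}y\le\Big(\frac{50}\Delta\Big)^n\le2^{5-n}\Big(\frac{100\sqrt n}{|\gamma'_l-\gamma_i|}\Big)^5 .
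\]
By~\eqref{eq:walks}, the sum of this over $i$ is at most $o(1)(1+|\gamma_l-\gamma_l'|)^{-4}$. Thus $\ln Q\le o(1)H$.

\emph{Step 5: shared black nuclei.} It remains to bound the sum over $J,\pi$ with $Q$ replaced by $1$. Put $\pi(0)=0$, and split $J\cup\{0\}$ into maximal \emph{runs} of consecutive integers.

Consider a non-zero term. For $j\in J$ we have $|\gamma'_j-\gamma_{\pi(j)}|\le2M$. So $j$ is near, and there are at most $C$ choices for $\pi(j)$. Since $\mathbf z$ is shortcut-free, $\pi(j+1)=\pi(j)\pm1$ within a run. Since $\pi$ is injective, the sign is constant along the run. A run, together with the values of $\pi$ on it, is thus determined by its first element $j$, the value $\pi(j)$, a sign and a length.

We integrate out the free points from the last to the first. Those after the last run contribute $1$. We apply~\eqref{eq:run} to each run and~\eqref{eq:landing} to each gap between two runs. The height factors telescope to $e^{nt'_{\max(J\cup\{0\})}/2}\le1$. The sum of $\theta'^{\,m}$ over the length $m$ of a run is bounded. So the first run contributes at most $C$, and each further run with a given first element contributes at most $Ce^{-cn}$. The total is at most
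\[
C(1+Ce^{-cn})^N\le Ce^{o(1)H}.\qedhere
\]
\end{proof}

Let $\mathcal U_L(k)$ be the event that the black set contains a connected subset of the slab $\{|\ln z_d|\le L\}$ that meets both $\overline B(o,L)$ and the complement of $B(o,k)$. These events decrease in $k$. Put $\mathcal U_L=\bigcap_k\mathcal U_L(k)$.

\begin{corollary}\label{cor:slab}
If a height rule exists, then $\P(\mathcal U_L)\ge c$ for some $L$. When $\sigma\ge1$, we can take $L$ independent of $\lambda$.
\end{corollary}

\begin{proof}
Take a path as in Proposition~\ref{prop:second}. Let $a_l$ be the centre of the circumball provided by $O(z_{l-1},z_l)$. For $l\ge1$, the points that are at least as close to $z_l$ as to every white nucleus form a convex black set. This set contains $a_l$ and $a_{l+1}$. So the polygonal curve $a_1a_2\dots a_k$ is black.

Now dilate by $1/2\sigma$, which preserves the law of the process. Each $a_l$ is within distance $1$ of the midpoint of $z_{l-1}z_l$. After the dilation, this midpoint has horizontal position between $x_{l-1}$ and $x_l$. Its height is
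\[
\frac{\cosh\rho}\sigma\cdot\frac{y_{l-1}y_l}{y_{l-1}+y_l}\in[c,\,C\coth r],
\]
where $2\rho=\dist(z_{l-1},z_l)$. So the curve starts in a fixed ball and stays in a fixed slab. Its endpoint tends to infinity with $k$.
\end{proof}

Let $U(o)$ be the event that $\mathcal U_L$ holds and $\overline B(o,L)$ is entirely black. For $w\in\Hd$, let $U(w)$ be the image of this event under the dilation and horizontal translation that map $o$ to $w$. These events increase with the black nuclei and decrease with the white nuclei. The next lemma is the Burton--Keane argument, and its proof is in Appendix~\ref{app:BK}.

\begin{lemma}\label{lem:BK}
If $\P(\mathcal U_L)>0$, then $\P(U(w))$ is positive and does not depend on $w$. Moreover, almost surely all points $w$ for which $U(w)$ holds lie in the same cluster. This also holds for the IPVT.
\end{lemma}

\subsection{Completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:curve}.}\label{sec:wrap}

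\begin{proof}[Proof of Theorem~\ref{thm:curve}]
For the lower bound, let $p=(1-2\eps)\max(q_1,q_2\tanh R)$. By~\eqref{eq:A}, Corollary~\ref{cor:climb} applies. Let $w_h=(0,e^{2h})$. The nucleus nearest to $w_h$ has height at least $e^h$, unless $B(w_h,h)$ contains no nucleus. Adding a black nucleus at $o$ can only enlarge the black set. So
\[
\P(o\conn w_h)\le Ce^{-nh/4}+e^{-\lambda v(h)}\longrightarrow0\qquad(h\to\infty).
\]
By Theorem~\ref{thm:LRO} and monotonicity in $p$, we have $p_u(\lambda)\ge p$. If $q_2\ge q_1$, then $\cosh R\ge c\sqrt d$, so that $\tanh R=1-o(1)$. As $\eps$ is arbitrary, $p_u(\lambda)\ge(1-o(1))q$.

For the upper bounds, suppose that a height rule exists at the parameter $p$. By Corollary~\ref{cor:slab}, Lemma~\ref{lem:BK} and Harris--FKG,
\[
\P(w\conn w')\ge\P(U(o))^2>0\qquad\text{for all }w,w'.
\]
So $p_u(\lambda)\le p$ by Theorem~\ref{thm:LRO}.

If $\cosh R/\sqrt d\to0$, then $q=q_1$, and~\eqref{eq:A} and Lemma~\ref{lem:rule}(a) provide a height rule at $p=(1+2\eps)q$. If $\cosh R/\sqrt d\to\infty$, then $q=q_2$, and Lemma~\ref{lem:rule}(b) does the same. This proves~(ii).

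By the first of these cases, there is an absolute constant $c_1>0$ such that $p_u(\lambda)\le2q$ whenever $d$ is large and $\cosh R\le c_1\sqrt d$. For $\cosh R>c_1\sqrt d$, Lemma~\ref{lem:rule}(c) gives $p_u(\lambda)\le Cq_2$. This proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) of Theorem~\ref{thm:curve} holds along every sequence $\lambda(d)$, and $q\ge q_2$. So $\inf_\lambda p_u(\lambda)\ge(1-o(1))q_2$. For the reverse inequality, apply part (ii) to the intensity with $\cosh R=d$.
\end{proof}

\subsection{Derivation of Corollary~\ref{cor:ipvt}.}\label{sec:ipvt}

Let $\mathcal Y$ be a Poisson process on $\R^n\times(0,\infty)$ with intensity $y^{-d}\dd x\dd y$, coloured as before. For $\beta\ge0$, assign each point $(a,h)\in\Hd$ to the element $(x,y)\in\mathcal Y$ that minimises
\[
\Phi_\beta:=\big(|a-x|^2+h^2+\beta^2y^2\big)/y .
\]
For $\beta>0$, \eqref{eq:dist} shows that this gives the Voronoi tessellation of the nuclei $(x,\beta y)$. These nuclei have intensity $\lambda=\beta^n$. For $\beta=0$ it gives the IPVT of~\cite{DCELU}, written in the halfspace model. As $\beta\searrow0$, the minimum of $\Phi_\beta$ over the black elements converges locally uniformly to that of $\Phi_0$, and likewise for the white elements.

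We use two facts about the IPVT from~\cite{DCELU}. First, it is almost surely normal, so two cells that meet share a facet. Second, every cell has infinitely many neighbours. As noted in~\cite{IM}, uniqueness therefore means that all black cells lie in one cluster. By ergodicity, this event has probability $0$ or $1$.

\begin{proof}[Proof of Corollary~\ref{cor:ipvt}]
Fix $\eps$ and a large $d$. Let $p\le(1-2\eps)q_2$. By~\eqref{eq:A}, Corollary~\ref{cor:climb} applies for all small $\lambda$. Suppose that all black ideal cells almost surely lie in one cluster. By the Mecke formula and invariance, this remains true after adding a black element $(0,1)$ to $\mathcal Y$. So for any $h$, its cell is joined by a finite chain of black cells to a cell with $y>e^h$.

Consecutive cells of the chain share a point at which both their values of $\Phi_0$ are smaller than the value of every white element. Since $\Phi_\beta\ge\Phi_0$, the same strict inequalities hold for all small $\beta$. The corresponding nuclei $(x,\beta y)$ then lie in one cluster. Fatou's lemma and Corollary~\ref{cor:climb} give $1\le Ce^{-nh/4}$, which is false for large $h$. Hence $p_u(\mathrm{IPVT})\ge(1-2\eps)q_2$.

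Now let $p=(1+2\eps)q_2$. By Lemma~\ref{lem:rule}(b) and Corollary~\ref{cor:slab}, there is an $L$ with $\P(\mathcal U_L(k))\ge c$ for all $k$ and all small $\lambda$. Fix $k>L$ and a sequence $\beta_j\searrow0$. With probability at least $c$, the event $\mathcal U_L(k)$ holds for infinitely many $\beta_j$. We may take its witnesses to be compact connected subsets of $\overline B(o,k)$. A subsequential Hausdorff limit of them witnesses $\mathcal U_L(k)$ for the IPVT. So $\P(\mathcal U_L)\ge c$ for the IPVT. Let $\mathcal C$ be the cluster provided by Lemma~\ref{lem:BK}.

Fix $(x,y)$. Dilations about the boundary point $x$ act ergodically. So almost surely $U((x,e^{-m}))$ holds for infinitely many $m\in\mathbb N$. This stays true when we add a black element $(x,y)$ to $\mathcal Y$. The new cell contains $(x,h)$ for all small $h$: the set of elements with a smaller value of $\Phi_0$ at $(x,h)$ shrinks with $h$ and has expected size $O(h^n)$. So the new cell meets $\mathcal C$. By the Mecke formula, almost surely every black cell lies in $\mathcal C$. Hence $p_u(\mathrm{IPVT})\le(1+2\eps)q_2$.
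\end{proof}

\appendix
\section{Postponed proofs.}

\subsection{Proof of Lemma~\ref{lem:steer}.}\label{app:steer}

We have $\varphi(\cdot)\ge M^2-|\cdot|^2$ everywhere. Since $\xi$ is symmetric, this gives
\[
\E\varphi(u+u'+\xi)\ge\varphi(u)-B,\qquad B:=4+1/c_0 .
\]
This suffices if $\varphi(u)\ge B/\delta$. Otherwise $|u|\ge1$, as $M$ is large. With probability at least $c_0$, the vector $\xi$ is within $1/4$ of $-u/|u|$. In that case $|u+u'+\xi|\le M-1/2$, and so $\varphi(u+u'+\xi)\ge M/2$. Hence the expectation is at least $c_0M/2\ge B/\delta>\varphi(u)$. \qed

\subsection{Proof of Lemma~\ref{lem:BK}.}\label{app:BK}

The first claim follows from Harris--FKG and invariance.

In both tessellations, the number of cells that meet a given compact set has finite mean. For $\lambda>0$ this is standard. For the IPVT, the value of $\Phi_0$ for a given element changes by at most a bounded factor over a compact set. Moreover, the values of $\Phi_0^n$ at $o$ form a homogeneous Poisson process on $(0,\infty)$. These two facts give the finite mean.

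Fix $j\in\mathbb N$. We call the intersection of a cell with the slab $\{|\ln z_d|\le j\}$ its \emph{trace}. By a \emph{box} we mean the part of the slab above a cube of $\R^n$. All traces are almost surely bounded. Indeed, by translation invariance, the cells whose nuclei lie above $[0,1]^n$ meet on average as many unit lattice boxes in total as there are cells meeting one such box.

Let $\Gamma_j$ be the graph on the cells with non-empty trace, in which two cells are adjacent if their traces intersect. It is connected and locally finite. We claim that it has at most one infinite black component.

Horizontal translations act ergodically, so the number of infinite black components is almost surely constant. Given the tessellation, the colours are independent. So making finitely many cells black turns an event of positive probability into an event of positive probability. Hence this number is $0$, $1$ or $\infty$.

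Suppose that it is $\infty$. Call a finite connected set of black vertices a \emph{trifurcation} if removing it leaves at least three infinite pieces of its component. By the same recolouring, some box contains all the traces of a trifurcation with positive probability. So the expected maximal number of disjoint trifurcations inside a box of side $N$ grows at least like a positive multiple of $N^n$.

Contract each of these trifurcations to a single vertex. The counting lemma of Burton and Keane~\cite{BK} then bounds their number by the number of traces that meet both the box and its complement. The expectation of the latter is $o(N^n)$, by dominated convergence, because traces are bounded and a unit box meets finitely many cells on average. This contradiction proves the claim.

Finally, suppose that $U(w)$ and $U(w')$ hold. For large $j$, the cells of $w$ and $w'$ both lie in infinite black components of $\Gamma_j$. These components coincide, so $w\conn w'$. \qed

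\end{document}
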